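\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\jk{\langle k\rangle}
\def\cQ{\mathcal{Q}}
\def\cL{\mathcal{L}}
\def\cB{\mathcal{B}}
\def\cM{\mathcal{M}}
\def\cT{\mathcal{T}}
\def\fin{f^{\mathrm{in}}}
\def\gin{g^{\mathrm{in}}}

\begin{document}

\title[Short proofs for water-wave kinetic equations]{Short proofs of local
well-posedness for the wave kinetic equations of water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the three main theorems of Deng,
Ionescu and Pusateri on the kinetic equations of water waves.
For gravity-capillary waves with one-dimensional interfaces, existence,
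uniqueness and stability follow from a maximum principle for finite systems of
ordinary differential equations, and instability follows in a few more lines.
For gravity waves with two-dimensional interfaces, all the trilinear bounds
follow from one Cauchy--Schwarz inequality on the group of dilations and
rotations. A scale-invariant cutoff then produces the solutions, and a single
weighted energy estimate gives both their bounds and their continuity in the
strongest norm.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A wave kinetic equation models the way resonances reshape the spectrum of a
random sea of small amplitude. Deng, Ionescu and Pusateri \cite{DIP} recently
developed the local Cauchy theory of two such equations. They proved
well-posedness and instability for gravity-capillary waves in one dimension, and
well-posedness for gravity waves in two dimensions. The purpose of this paper is
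to prove all three theorems, at full strength, by simpler arguments.
No result of \cite{DIP}, or of any other work on kinetic equations, is used in
the proofs.

The gravity-capillary equation has dispersion relation
$\Lambda(\xi)=\sqrt{|\xi|+|\xi|^3}$ and reads
\begin{equation}\label{wke1}
\begin{split}
\partial_t\psi(\xi)={}&\frac1{8\pi}\int_\R|\xi\rho(\xi-\rho)|\,
 \delta\big(\Lambda(\xi)-\Lambda(\rho)-\Lambda(\xi-\rho)\big)\\
&\qquad\times\Big[\frac12\psi(\rho)\psi(\xi-\rho)
 -\frac{\Lambda(\xi-\rho)}{\Lambda(\xi)}\psi(\rho)\psi(\xi)\Big]d\rho\\
&+\frac1{8\pi}\int_\R|\xi\rho(\xi+\rho)|\,
 \delta\big(\Lambda(\xi+\rho)-\Lambda(\xi)-\Lambda(\rho)\big)
 \frac{\Lambda(\xi)}{\Lambda(\xi+\rho)}\\
&\qquad\times\Big[\frac{\Lambda(\xi)}{\Lambda(\xi+\rho)}\psi(\rho)\psi(\xi+\rho)
 -\psi(\rho)\psi(\xi)
 +\frac{\Lambda(\rho)}{\Lambda(\xi+\rho)}\psi(\xi)\psi(\xi+\rho)\Big]d\rho .
\end{split}
\end{equation}
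The five terms are, in order, $\cQ_1,\cQ_3,\cQ_2,\cQ_4,\cQ_5$ of \cite{DIP},
with the coefficients expressed through $\Lambda$.

The gravity equation, for $k_0\in\R^2$, is
\begin{equation}\label{wke2}
\partial_tf(k_0)=\cQ(f)(k_0):=\int_{\R^6}\cM\,\delta(\Phi)\delta(\Sigma)
\big[f_1f_2(f_3-f_0)+f_0f_3(f_2-f_1)\big]\,dk_1dk_2dk_3 .
\end{equation}
Here $f_j=f(k_j)$, $\omega_j=\omega(k_j)=\sqrt{|k_j|}$,
$\Phi=\omega_0+\omega_1-\omega_2-\omega_3$ and $\Sigma=k_0+k_1-k_2-k_3$.
Dirac masses are interpreted by the coarea formula. We identify $\R^2$ with $\C$
and write $\C^*=\C\setminus\{0\}$. The hypotheses on the measurable symbol
$\cM(k_0,k_1,k_2,k_3)$ are those of \cite{DIP}:
\begin{itemize}
\item[(M1)] $\cM$ is invariant under $k_0\leftrightarrow k_1$, under
$k_2\leftrightarrow k_3$, and under $(k_0,k_1)\leftrightarrow(k_2,k_3)$;
\item[(M2)] $\cM(ck_0,ck_1,ck_2,ck_3)=|c|^6\cM(k_0,k_1,k_2,k_3)$ for $c\in\C^*$;
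\item[(M3)] $0\le\cM\lesssim\prod_j|k_j|^2\big/\sum_j|k_j|^2$ when $\Phi=0$ and
$\Sigma=0$.
\end{itemize}
For the physical symbol, (M3) is due to Pan and Wu \cite[Proposition 2.1]{PW}.

\subsection{Main result in $1$d}
Let $\gamma_1=\sqrt2$ and $\gamma_0=\gamma_1/2$. Let $\overline E_0$ be the
countable closed set of exceptional frequencies and $\overline E_\epsilon$ its
thickening, both defined in \eqref{Eeps}, and put $A_0=\R\setminus\overline E_0$.
The space $Z^\alpha_{A_0}$ consists of the functions that are continuous on $A_0$
and have finite norm $\sup_{A_0}\langle\xi\rangle^\alpha|\psi|$. The space
$Z^\alpha_{A_0}([0,T])$ is defined in the same way on $[0,T]\times A_0$.
In any of our spaces, $B_R^+$ is the set of nonnegative elements of norm less
than $R$. Equation \eqref{wke1} is required to hold at each $\xi\in A_0$.

\begin{theorem}\label{thm1}
Let $\alpha\ge1$ and $R>0$. There is $T\gtrsim_\alpha R^{-1}$ with the following
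properties.

(i) (Existence and uniqueness) For each $\psi_0\in B_R^+(Z^\alpha_{A_0})$,
equation \eqref{wke1} has exactly one solution
$\psi\in B^+_{C_\alpha R}(Z^\alpha_{A_0}([0,T]))$ with $\psi(0)=\psi_0$.

(ii) (Restricted continuity) If $\epsilon\in(0,0.1)$, any two such solutions
satisfy
\begin{equation}\label{lip}
\sup_{t\in[0,T],\ \xi\notin\overline E_\epsilon}
\langle\xi\rangle^{\alpha-1/2}|\psi(t,\xi)-\widetilde\psi(t,\xi)|
\lesssim_{\alpha,\epsilon}\|\psi_0-\widetilde\psi_0\|_{Z_{A_0}^{\alpha-1/2}} .
\end{equation}
\end{theorem}

The estimate in \cite[Theorem 1.1(ii)]{DIP} has the exponent $\alpha$ on both
sides, is restricted to $M^{-1}\le|\xi|\le M$, and has a constant that depends on
$M$. It follows at once from \eqref{lip}.

\begin{theorem}[Instability]\label{thm2}
Let $\alpha\ge1$ and $R>0$. There are nonnegative functions
$\psi_0,\psi_0^n\in C_c^\infty(\R)$ in $B_R^+(Z^\alpha_{A_0})$ such that
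$\psi_0^n\to\psi_0$ in $Z^\alpha_{A_0}$ and the corresponding solutions satisfy,
for every $n\ge1$,
\[
\limsup_{\substack{t\to0,\ \xi\to\gamma_1\\ \xi\in A_0}}
|\psi(t,\xi)-\psi_0(\xi)|\gtrsim_\alpha R,\qquad
\limsup_{\substack{t\to0,\ \xi\to-\gamma_1\\ \xi\in A_0}}
|\psi^n(t,\xi)-\psi(t,\xi)|\gtrsim_\alpha R .
\]
Hence $t\mapsto\psi(t)$ is discontinuous in $Z^\alpha_{A_0}$, and the solution
map into $Z^\alpha_{A_0}([0,T])$ is discontinuous at $\psi_0$.
\end{theorem}

\subsection{Main result in $2$d}
Fix $N\ge30$. For $0\le\rho\le4$ let $Z_\rho$ be the space with norm
\begin{equation}\label{Zrho}
\sum_{|\ell|\le4}\big\|\jk^{N-2|\ell|-\rho}\,|k|^{|\ell|}\nabla^\ell f\big\|_{L^2(\C^*)} ,
\end{equation}
and let $Z_0([0,T])=L^\infty([0,T];Z_0)$. Constants may depend on $N$ and on the
constant in (M3).

\begin{theorem}\label{thm3}
Assume (M1)--(M3) and let $R>0$. There is $T\gtrsim R^{-2}$ with the following
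properties.

(i) (Existence and uniqueness) For each $\fin\in B_R^+(Z_0)$, equation
\eqref{wke2} has exactly one solution $f\in B^+_{CR}(Z_0([0,T]))$ with
$f(0)=\fin$. It belongs to $C([0,T];Z_0)\cap\mathrm{Lip}([0,T];Z_2)$.

(ii) (Continuity of the flow) The map $\fin\mapsto f$ is continuous from
$B_R^+(Z_0)$ to $C([0,T];Z_0)$. For $0<\rho\le4$ it is uniformly continuous when
data and solutions are both measured in $Z_\rho$. Any two solutions in
$B^+_{CR}(Z_0([0,T]))$ satisfy
\[
\sup_{t\in[0,T]}\|f(t)-g(t)\|_{Z_2}\lesssim\|f(0)-g(0)\|_{Z_2}.
\]
\end{theorem}

\subsection{Water waves and wave turbulence}
Equation \eqref{wke2} goes back to Hasselmann \cite{Has}, and \eqref{wke1} is
derived formally in \cite[Appendix A]{DIP}. For the physical theory, see
\cite{ZLF}. Four-wave equations whose kernels grow slowly enough can be solved by
contraction; see \cite{GIT,AL,Zhu} for such results and for the thresholds at
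which they fail. The water-wave kernels grow too fast for this.

Pan and Wu \cite{PW} constructed solutions of \eqref{wke2} by splitting the
linearized collision operator into a dissipative part and a bounded part. Wang
\cite{Wang} adapted their method to pure capillary waves. Theorems
\ref{thm1}--\ref{thm3} are due to Deng, Ionescu and Pusateri, and we know of no
proofs other than those in \cite{DIP}.

\subsection{Main difficulties and ideas of the proof}

\subsubsection{Gravity-capillary waves in $1d$}
The collision rates are unbounded both at $\gamma_1$ and at infinity. In
\cite{DIP} the a priori bound comes from $L^p$ energy estimates that are uniform
as $p\to\infty$. Solutions are built by adding a damping term and then removing
it, and differences are controlled by iterating an integral inequality along
chains of resonant triads.

We take from \cite{DIP} these chains, together with the observation that each
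triad acts through one quadratic expression $F$. We then write $F$ as a
combination of differences, as in \eqref{F}. At a point where the weighted
solution is largest, every term with an unbounded rate either has a good sign or
is compensated by decay. The same is true for the difference of two solutions, if
its weight is lowered by half a power. One maximum principle on a finite chain
therefore gives the bound, the convergence of the truncations, uniqueness and
\eqref{lip}. Comparison arguments are familiar for the Boltzmann equation; see
for instance \cite{GPV}. For Theorem \ref{thm2} we use the data and the
relaxation mechanism of \cite{DIP}, but need only that two coordinates of a triad
have bounded time derivatives.

\subsubsection{Gravity waves in $2d$}
Here the collision operator loses two weights. We keep the splitting and
symmetrization of \cite{PW}, and the scaling and rotation fields and graded norms
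of \cite{DIP}. Three other parts of the argument are replaced.

First, \cite{DIP} derives six trilinear bounds from the collision integral
estimates of \cite{PW} and a refinement of them. We integrate first over the
dilates and rotations of a fixed quadruple, a classical device in the physics
literature \cite{ZLF}. This gives a single inequality, \eqref{key}, in which any
two of the four factors may be placed in $L^2$.

Second, in place of a viscous regularization combined with a linear iteration, we
delete the quadruples whose frequencies are very unequal. This is an analogue of
Grad's cutoff \cite{Grad}. It preserves (M1)--(M3) and turns \eqref{wke2} into an
ordinary differential equation in $Z_0$.

Third, in place of the Bona--Smith argument \cite{BS}, we use the energy estimate
with the weights $\jk^N\min(K,\jk)$. This is a form of the method of frequency
envelopes \cite{Tao,KT}; see also \cite{IT,ABITZ}.

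\subsection{Structure of the paper}
Section \ref{sec2} reduces \eqref{wke1} to chains of ordinary differential
equations and proves the maximum principle. Section \ref{sec3} proves Theorems
\ref{thm1} and \ref{thm2}. Sections \ref{sec4} and \ref{sec5}, which can be read
independently of these, contain the trilinear estimates and the proof of Theorem
\ref{thm3}.

\section{Analysis of the gravity-capillary equation in $1d$}\label{sec2}

In Sections \ref{sec2} and \ref{sec3}, constants may depend on $\alpha$.

\subsection{The resonant manifold}
Since $\Lambda$ increases with $|\xi|$, the relation
$\Lambda(\xi+\rho)=\Lambda(\xi)+\Lambda(\rho)$ is impossible when $\xi\rho<0$.
Resonances with a zero frequency have zero coefficient. Thus \eqref{wke1} splits
into two copies of one equation on $(0,\infty)$, exchanged by reflection.

A \emph{triad} is a triple $(x,y,z)$ with $x\ge y>0$, $z=x+y$ and
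$\Lambda(z)=\Lambda(x)+\Lambda(y)$. We attach to it the fractions
$\mu=\Lambda(x)/\Lambda(z)$ and $\nu=\Lambda(y)/\Lambda(z)=1-\mu$, and the rates
\[
a=\frac{\mu\,xyz}{8\pi(\Lambda'(z)-\Lambda'(y))},\qquad
b=\frac{\nu\,xyz}{8\pi(\Lambda'(z)-\Lambda'(x))},\qquad
c=\frac{xyz}{8\pi(\Lambda'(x)-\Lambda'(y))} .
\]

\begin{lemma}\label{triads}
(i) The triads are the triples $(x,p_-(x),p_+(x))$ with $x\ge\gamma_0$, where
$p_+:[\gamma_0,\infty)\to[\gamma_1,\infty)$ is an increasing homeomorphism and
$p_-:[\gamma_0,\infty)\to(0,\gamma_0]$ is a decreasing one. Every triad satisfies
$4/9<xy\le1/2$.

(ii) The rates are positive and continuous for $x>\gamma_0$, and $c\to\infty$ as
$x\downarrow\gamma_0$. Moreover,
\begin{equation}\label{rates}
\nu\lesssim x^{-2},\qquad a+b\lesssim\sqrt x,\qquad
c\lesssim_\epsilon\sqrt x\quad\text{if }x\ge\gamma_0+\epsilon .
\end{equation}
\end{lemma}

\begin{proof}
(i) Squaring the resonance relation gives $2\Lambda(x)\Lambda(y)=3xyz$. With
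$P=xy$, a second squaring gives the equivalent relation $(9P-4)z^2=4(1-P)^2$.
Hence $P>4/9$, and
\[
z^2=\frac{4(1-P)^2}{9P-4},\qquad
(x-y)^2=z^2-4P=\frac{4(1-2P)(1+4P)}{9P-4}.
\]
So $P\in(4/9,1/2]$ parametrizes the triads. On $(4/9,1/2)$, both $z$ and $x-y$
have negative derivative in $P$. Therefore $dx/dP<0$, and $y=P/x$ has
$dy/dP>0$. At $P=1/2$ the triad is $(\gamma_0,\gamma_0,\gamma_1)$, and
$x\to\infty$ as $P\downarrow4/9$.

(ii) We have $\Lambda''(x)=(3x^4+6x^2-1)/(4\Lambda(x)^3)>0$ for $x\ge\gamma_0$,
so $\Lambda'(z)>\Lambda'(x)$. Differentiating the resonance relation gives
\[
\big(\Lambda'(z)-\Lambda'(x)\big)\frac{dz}{dP}
=\big(\Lambda'(y)-\Lambda'(x)\big)\frac{dy}{dP},
\]
so $\Lambda'(x)>\Lambda'(y)$ for $x>\gamma_0$. At $x=\gamma_0$ only the
denominator of $c$ vanishes. Finally, as $x\to\infty$ we have $y\sim4/(9x)$,
whence
\[
\Lambda'(x)\sim\Lambda'(z)\sim\tfrac32\sqrt x,\qquad
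\Lambda'(y)\sim\tfrac34\sqrt x,\qquad
\Lambda'(z)-\Lambda'(x)\approx x^{-3/2},\qquad \nu\approx x^{-2}.
\]
Since $xyz\approx x$, this proves \eqref{rates}.
\end{proof}

For $q\in[\gamma_0,\gamma_1)$ define $x_0=q$, $x_{k+1}=p_+(x_k)$ and
$y_k=p_-(x_k)$. Let $E_q=\{x_k(q),y_k(q):k\ge0\}$ and
\begin{equation}\label{Eeps}
\overline E_\epsilon=\{0\}\cup\bigcup_{\gamma_0\le q\le\gamma_0+\epsilon}
\big(E_q\cup(-E_q)\big),\qquad 0\le\epsilon<\gamma_0 .
\end{equation}
Since $x_{k+1}^2\ge x_k^2+2x_ky_k$, we have $x_k^2\ge8k/9$. The intervals
$x_k([\gamma_0,\gamma_1))$ therefore partition $[\gamma_0,\infty)$, and their
images under $p_-$ partition $(0,\gamma_0]$. Thus the maps $x_k$ and $y_k$ send
$(\gamma_0,\gamma_1)$ homeomorphically onto the components of
$A_0\cap(0,\infty)$.

Let $u,v,w$ be the values of $\psi$ at the entries $x,y,z$ of a triad, and set
\begin{equation}\label{F}
F=uv-\nu uw-\mu vw=\mu v(u-w)+\nu u(v-w).
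\end{equation}
In the first integral of \eqref{wke1}, with $\xi=z$, the roots $\rho=x$ and
$\rho=y$ together contribute $cF$. In the second integral the bracket equals
$-F$, so the triad contributes $-aF$ at $\xi=x$ and $-bF$ at $\xi=y$.

Put $u_k=\psi(t,x_k(q))$ and $v_k=\psi(t,y_k(q))$, and use the subscript $k$ for
quantities attached to the triad $(x_k,y_k,x_{k+1})$. Then \eqref{wke1} on
$A_0\cap(0,\infty)$ is the following family of systems, one for each
$q\in(\gamma_0,\gamma_1)$:
\begin{equation}\label{chain}
\dot u_k=c_{k-1}F_{k-1}-a_kF_k,\qquad \dot v_k=-b_kF_k,\qquad k\ge0 .
\end{equation}
The term $c_{k-1}F_{k-1}$ is absent for $k=0$.

\subsection{A priori $L^\infty$ estimates}
Let $(S_n)$ denote the equations \eqref{chain} with $k<n$. They involve one
function, $u_n$, for which they contain no equation. Put
\[
m(\xi)=\max(1,\xi/2)^\alpha,\qquad \beta=\alpha-\tfrac12\ge\tfrac12 .
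\]

\begin{proposition}\label{maxpr}
(i) If a nonnegative solution of $(S_n)$ has $u_n\equiv0$, then the function
$G=\max_{k<n}\max(m(x_k)u_k,v_k)$ satisfies $\dot G\le CG^2$ almost everywhere.

(ii) Let $q\ge\gamma_0+\epsilon$. Consider two nonnegative solutions of $(S_n)$,
each satisfying $x_k^\alpha u_k\le L$ for $k\le n$ and $v_k\le L$ for $k<n$.
Writing $\Delta$ for their difference, set
$d=\max_{k<n}\max(x_k^\beta|\Delta u_k|,|\Delta v_k|)$. Then
\begin{equation}\label{diff}
d(t)\le e^{C_\epsilon Lt}\max\big(d(0),\,Lx_n^{-1/2}\big).
\end{equation}
The constants $C$ and $C_\epsilon$ are independent of $n$ and $q$.
\end{proposition}

\begin{proof}
The maximum of finitely many $C^1$ functions is locally Lipschitz. At almost
every time its derivative equals that of each function attaining the maximum. So
it suffices to bound from above the contribution of a triad to the derivative of
an entry that attains the maximum. We use \eqref{rates} and $z/x=1+O(x^{-2})$
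throughout.

(i) We have $v\le G$ and $u,w\lesssim x^{-\alpha}G$.

\emph{Maximum at $y$.} Here $-F\le(\nu u+\mu v)w\lesssim x^{-\alpha}G^2$, so
$-bF\lesssim G^2$.

\emph{Maximum at $x$.} Here $w\le u$, because $m$ is nondecreasing. By
\eqref{F}, $-F\le\nu uw\lesssim x^{-2-\alpha}G^2$, so $-m(x)aF\lesssim G^2$.

\emph{Maximum at $z$.} If $z\le2$, then $m=1$ on the whole triad, so $u,v\le w$
and $F\le0$. If $z>2$, then $x>p_+^{-1}(2)>\gamma_0$, so $c\lesssim\sqrt x$.
Also
\[
u-w\le\Big(\frac1{m(x)}-\frac1{m(z)}\Big)G\lesssim x^{-2-\alpha}G .
\]
By \eqref{F}, $F\lesssim x^{-2-\alpha}G^2$, so $m(z)cF\lesssim G^2$.

(ii) Now let $G=\max(d,Lx_n^{-1/2})$. This is the maximum of a constant and of
the functions $\pm x_k^\beta\Delta u_k$ and $\pm\Delta v_k$ with $k<n$. The
constant ensures that $x_n^\beta|\Delta u_n|\le G$ as well. Mark the second
solution with a tilde. In each of the first $n$ triads,
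\begin{align*}
\Delta F&=\mu v(\Delta u-\Delta w)+\mu(\tilde u-\tilde w)\Delta v
+\nu\,\Delta[u(v-w)]\\
&=\mu v(\Delta u-\Delta w)+O(x^{-\alpha}LG).
\end{align*}
If the constant attains the maximum, there is nothing to prove. Otherwise, after
exchanging the two solutions if necessary, the maximum is attained with the plus
sign.

\emph{Maximum at $y$.} We have
$b|\Delta F|\lesssim x^{1/2-\beta}LG\lesssim LG$.

\emph{Maximum at $x$.} Here $\Delta w\le z^{-\beta}G\le\Delta u$, so
$-x^\beta a\,\Delta F\lesssim x^{\beta+1/2-\alpha}LG=LG$.

\emph{Maximum at $z$.} Here
$\Delta u-\Delta w\le(x^{-\beta}-z^{-\beta})G\lesssim x^{-\alpha}G$, so
$z^\beta c\,\Delta F\lesssim_\epsilon LG$.

Thus $\dot G\le C_\epsilon LG$ almost everywhere, and \eqref{diff} follows.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec3}

\subsection{Proof of Theorem \ref{thm1}}
By reflection it suffices to work on $(0,\infty)$.

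\textbf{Step 1: finite chains.}
Solve $(S_n)$ with $u_n\equiv0$, taking the data for $k<n$ from $\psi_0$. This is
a finite system with a polynomial right-hand side. For nonnegative entries,
$F\ge0$ when $w=0$, and $F\le0$ when $u=0$ or $v=0$. So on each face of the
positive orthant the vector field does not point outward, and the solution stays
nonnegative.

In Proposition \ref{maxpr}(i) we have $G(0)\le R$. Hence the solution exists, with
$G\le2R$, up to the time $T=(2CR)^{-1}$. It depends continuously on
$(t,q)\in[0,T]\times(\gamma_0,\gamma_1)$, since the coefficients and the data are
continuous in $q$.

\textbf{Step 2: existence.}
If $n<n'$, the solutions numbered $n$ and $n'$ both satisfy $(S_n)$, with
$d(0)=0$ and $L=2^{\alpha+1}R$. By \eqref{diff}, $d(t)\lesssim_\epsilon Rn^{-1/4}$
for $t\le T$ and $q\ge\gamma_0+\epsilon$. Thus every coordinate converges as
$n\to\infty$, locally uniformly in $(t,q)$. Each equation in \eqref{chain}
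involves finitely many coordinates, so the limit solves \eqref{chain}. It defines
a continuous solution on $[0,T]\times(A_0\cap(0,\infty))$ with
$0\le m\psi\le2R$.

\textbf{Step 3: uniqueness and restricted continuity.}
Two solutions in $B^+_{C_\alpha R}(Z^\alpha_{A_0}([0,T]))$ satisfy $(S_n)$ for
every $n$, with $L=C_\alpha R$. Letting $n\to\infty$ in \eqref{diff} gives
\eqref{lip}. Since $\epsilon$ is arbitrary, it also gives uniqueness. \qed

\subsection{Proof of Theorem \ref{thm2}}
We first show that the top entry of a nearly degenerate triad relaxes to the
value of the datum at $\gamma_0$.

\begin{lemma}\label{relax}
Suppose that the datum in Theorem \ref{thm1} is continuous at $\gamma_0$, with
value $h>0$ there. Let $t_q=c_0(q)^{-1/2}$. Then $t_q\to0$ and
$\psi(t_q,p_+(q))\to h$ as $q\downarrow\gamma_0$.
\end{lemma}

\begin{proof}
As $q\downarrow\gamma_0$ we have $c_0\to\infty$, while $a_0,b_0,a_1,F_0,F_1$ stay
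bounded. Hence $\dot u_0$ and $\dot v_0$ are bounded, and $u_0,v_0=h+o(1)$
uniformly on $[0,t_q]$. On this interval \eqref{F} and \eqref{chain} give
\[
\dot u_1=c_0\big[h(h-u_1)+o(1)\big].
\]
Therefore $|u_1(t_q)-h|\le|u_1(0)-h|e^{-h\sqrt{c_0}}+o(1)\to0$.
\end{proof}

Choose $\chi\in C_c^\infty((-0.1,0.1))$ with $0\le\chi\le1$ and $\chi(0)=1$. With
$h=2^{-\alpha}R$, set
\[
\psi_0(\xi)=h\chi(\xi-\gamma_0)+h\chi(\xi+\gamma_1),\qquad
\psi_0^n(\xi)=\psi_0(\xi)+2^{-n}h\chi(\xi+\gamma_0).
\]
These data lie in $B_R^+(Z^\alpha_{A_0})$, and $\psi_0^n\to\psi_0$. Let
$\xi_q=p_+(q)\in A_0$, so that $\xi_q\to\gamma_1$ as $q\downarrow\gamma_0$. By
Lemma \ref{relax}, $\psi(t_q,\xi_q)\to h$, whereas $\psi_0(\xi_q)=0$. This is the
first assertion.

No triad has two entries in $(\gamma_1-0.1,\gamma_1+0.1)$. Indeed
$y\le\gamma_0$, and if $x$ lies in this interval then $z-x>4/(9x)>0.2$. So on the
negative half-line all the expressions $F$ vanish for $\psi_0$, and by uniqueness
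$\psi(t)=\psi_0$ there. In particular $\psi(t_q,-\xi_q)\to h$. On the other hand,
Lemma \ref{relax} on the reflected half-line gives
$\psi^n(t_q,-\xi_q)\to2^{-n}h$. The two limits differ by at least $h/2$, which is
the second assertion. \qed

\section{Gravity waves in $2d$: set-up and trilinear estimates}\label{sec4}

\subsection{The model and its resonant manifold}
Let $\Gamma$ be the set of quadruples in $(\C^*)^4$ with $\Phi=0$, $\Sigma=0$,
$|k_1|\le|k_0|$ and $|k_2|\le|k_3|$. On $\Gamma$ we call $k_0,k_3$ \emph{high}
and $k_1,k_2$ \emph{low}. Define
\[
d\sigma=\theta\,\cM\,\delta(\Phi)\delta(\Sigma)\,dk_0\cdots dk_3,\qquad
\theta=\tfrac12\big(1+\operatorname{sgn}(|k_0|-|k_1|)\big)
\big(1+\operatorname{sgn}(|k_3|-|k_2|)\big).
\]
This measure is carried by $\Gamma$. By (M1), it is invariant under the
\emph{reversal} $(k_0,k_1,k_2,k_3)\mapsto(k_3,k_2,k_1,k_0)$.

The bracket in \eqref{wke2} is symmetric under $k_0\leftrightarrow k_1$ and under
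$k_2\leftrightarrow k_3$. So the $L^2$ pairing $(\cQ(f),\phi)$ is the integral of
that bracket against $(\phi_0+\phi_1)\,d\sigma$. In other words,
$\cQ(f)=\cL_{f,f}[f]+\cB_{f,f}[f]$, where
\begin{align*}
(\cL_{f,g}[h],\phi)&=\int f_1g_2(h_3-h_0)\,\phi_0\,d\sigma,\\
(\cB_{f,g}[h],\phi)&=\int\big[f_1g_2(h_3-h_0)\,\phi_1
+f_0g_3(h_2-h_1)(\phi_0+\phi_1)\big]\,d\sigma .
\end{align*}
Absolute convergence will follow from the proof of Lemma \ref{tri}.

Substitute $k_j=k\eta_j$, with $\eta_0=1$ and $\eta=(\eta_1,\eta_2,\eta_3)$. By
(M2),
\begin{equation}\label{prod}
d\sigma=|k|^{19/2}\,dk\;(\theta\cM)(1,\eta)\,d\tau(\eta),\qquad
d\tau:=\delta(\Phi(1,\eta))\,\delta(\Sigma(1,\eta))\,d\eta .
\end{equation}

\begin{lemma}\label{geom}
(i) On $\Gamma$ we have $\frac14\le|k_3|/|k_0|\le4$ and
$\frac16\le|k_2|/|k_1|\le6$.

(ii) The measure $\tau$ is finite on compact subsets of $(\C^*)^3$, and
\[
\tau\{\eta:(1,\eta)\in\Gamma,\ |\eta_1|\le r\}\lesssim r^{7/2}
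\qquad\text{for all }r>0 .
\]
\end{lemma}

\begin{proof}
(i) By reversal we may assume $\omega_2\le\omega_1$. Since
$\omega_3-\omega_0=\omega_1-\omega_2$, we get
$\omega_1\le\omega_0\le\omega_3\le2\omega_0$. This gives the first claim, and
also
\[
2\omega_1(\omega_1-\omega_2)\le\omega_3^2-\omega_0^2=|k_3|-|k_0|
\le\omega_1^2+\omega_2^2 .
\]
Hence $\omega_2\ge(\sqrt2-1)\omega_1$, and $(\sqrt2-1)^2>1/6$.

(ii) Use $\Sigma=0$ to view $\Phi$ as a function of $(\eta_2,\eta_3)\in\R^4$. The
measure $\delta(\Phi)$ is finite near any regular point. Since $\nabla\omega$ is
injective, the only critical point is $\eta_1=\eta_2=\eta_3=1$. The quadratic
part of $\Phi$ there is $(\eta_2-1)\cdot\nabla^2\omega(1)(\eta_3-1)$, with
$\nabla^2\omega(1)=\operatorname{diag}(-\frac14,\frac12)$. By the Morse lemma,
$\Phi=|X|^2-|Y|^2$ in suitable local coordinates $X,Y\in\R^2$, and
\[
\int_{|X|,|Y|<1}\delta(|X|^2-|Y|^2)\,dXdY=\pi^2 .
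\]
This proves local finiteness.

By (i), the part of our set where $|\eta_1|\ge1/100$ lies in a fixed compact
subset of $(\C^*)^3$. So we may assume $r\le1/100$. Fix $\eta_1$ and
$\arg\eta_2$, and let $s=|\eta_2|\in(0,6r]$. Then
$|\eta_3|=|1+\eta_1-\eta_2|\ge4s$, so $\partial_s\Phi\le-1/(4\sqrt s)$. Thus
$\Phi$ has at most one zero in $s$, and
$\int_0^{6r}\delta(\Phi)\,s\,ds\lesssim r^{3/2}$. (The same radial integration
appears in \cite[Section 4]{DIP}.) Integrating in $\arg\eta_2$ and over
$|\eta_1|\le r$ gives $r^{7/2}$.
\end{proof}

We say that a symbol satisfying (M1)--(M3) has \emph{order $\kappa$ with constant
$B$} if
\[
\cM\le B\,|k_0|^\kappa|k_1|^{6-\kappa}\quad\text{on }\Gamma .
\]
By Lemma \ref{geom}(i), (M3) says that $\cM$ has order $2$ with $B\lesssim1$. The
cutoff in Section \ref{sec5} will also produce symbols of orders $0$ and $3$.

\subsection{Functional framework}
Let $D=(r\partial_r,\partial_\vartheta)$ in polar coordinates. For a radial weight
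$m$, put $m_\ell=\jk^{-2|\ell|}m$ and
\[
(f,g)_m=\sum_{|\ell|\le4}(m_\ell D^\ell f,\,m_\ell D^\ell g),\qquad
\|f\|_m^2=(f,f)_m .
\]
We call $m$ \emph{admissible} if it is locally Lipschitz and
\[
\jk^{N-4}\le m\le\jk^{N+1},\qquad |\nabla m|\le(N+1)\,m/\jk .
\]
All constants below are uniform over admissible weights.

The operators $|k|^{|\ell|}\nabla^\ell$ and $D^\ell$ are combinations of one
another and of lower order ones, with bounded coefficients. Hence \eqref{Zrho} is
equivalent to $\|f\|_m$ with $m=\jk^{N-\rho}$, and to the vector-field norm used
in \cite{DIP}. From now on $\|\cdot\|_{Z_\rho}$ denotes this Hilbert norm.
Cutting off and mollifying shows that $C_c^\infty(\C^*)$ is dense in all our
spaces.

For $\lambda\in2^\Z$ let $A_\lambda=\{\lambda/6\le|k|\le12\lambda\}$ and
$[f]_{n,\lambda}=\sum_{|\ell|\le n}\|D^\ell f\|_{L^2(A_\lambda)}$. The embedding
$H^2(A_1)\subset L^\infty(A_1)$, rescaled, and the definition of $Z_4$ give
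\begin{equation}\label{sob}
\|f\|_{L^\infty(A_\lambda)}\lesssim\lambda^{-1}[f]_{2,\lambda},\qquad
[f]_{4,\lambda}\lesssim\langle\lambda\rangle^{12-N}\|f\|_{Z_4}.
\end{equation}
If $m$ is admissible, then $m_\ell\approx m_\ell(\lambda)$ on $A_\lambda$.

\subsection{Trilinear bounds}
Decompose $\Gamma$ into the sets
\[
\Gamma_{H,L}=\Gamma\cap\{H\le|k_0|<2H,\ L\le|k_1|<2L\},\qquad
H,L\in2^\Z,\quad L\le H .
\]
On $\Gamma_{H,L}$ the high frequencies lie in $A_H$ and the low ones in $A_L$.

\begin{lemma}\label{keylem}
Let $\cM$ have order $\kappa\in[0,3]$ with constant $B$. Take any indices
$j_1,\dots,j_4\in\{0,1,2,3\}$, possibly repeated. Set $\lambda_i=H$ if $k_{j_i}$
is high and $\lambda_i=L$ if it is low. Then
\begin{equation}\label{key}
\int_{\Gamma_{H,L}}\prod_{i=1}^4|F^i(k_{j_i})|\,d\sigma\lesssim
B\,\frac{H^{2+\kappa}L^{19/2-\kappa}}{\lambda_1\lambda_2\lambda_3\lambda_4}\,
[F^1]_{0,\lambda_1}[F^2]_{0,\lambda_2}[F^3]_{2,\lambda_3}[F^4]_{2,\lambda_4}.
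\end{equation}
\end{lemma}

\begin{proof}
Use \eqref{prod} and integrate first in $k$. For fixed $\eta$, the substitution
$k\mapsto k\eta_{j_i}$ costs a factor $|\eta_{j_i}|^{-2}\approx(H/\lambda_i)^2$.
Only $|\eta_1|\le2L/H$ occurs. By Lemma \ref{geom}(ii), the measure
$\theta\cM\,d\tau$ of this region is $O(B(L/H)^{6-\kappa+7/2})$. Therefore
\[
\int_{\Gamma_{H,L}}|F^i(k_{j_i})|^2\,d\sigma\lesssim
B\,H^{19/2}\Big(\frac H{\lambda_i}\Big)^2\Big(\frac LH\Big)^{19/2-\kappa}
[F^i]_{0,\lambda_i}^2 .
\]
Apply the Cauchy--Schwarz inequality to $F^1,F^2$, and \eqref{sob} to $F^3,F^4$.
\end{proof}

\begin{lemma}\label{tri}
Let $\cM$ have order $\kappa\in[0,3]$ with constant $B$, and let $m$ be
admissible. Then, for $|\ell|\le4$,
\begin{align}
\|\cB_{f,g}[h]\|_m&\lesssim B\|f\|_{Z_4}\|g\|_{Z_4}\|h\|_{Z_4},\label{B}\\
\|\cL_{f,g}[h]\|_m&\lesssim B\|f\|_{Z_4}\|g\|_{Z_4}\|h\|_{\jk^\kappa m},\label{L}\\
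\big\|m_\ell\big(D^\ell\cL_{f,g}[h]-\cL_{f,g}[D^\ell h]\big)\big\|_{L^2}
&\lesssim B\|f\|_{Z_4}\|g\|_{Z_4}\|h\|_{\jk^{\kappa-2}m}.\label{comm}
\end{align}
\end{lemma}

\begin{proof}
By density we may take $f,g,h\in C_c^\infty(\C^*)$. We normalize $B$ and the norms
on the right to be $1$.

Let $\cT$ be $\cL$ or $\cB$, and write $f^c(k)=f(ck)$. By \eqref{prod},
\[
(\cT_{f,g}[h])^c=|c|^{19/2}\,\cT_{f^c,g^c}[h^c],\qquad c\in\C^* .
\]
Differentiate this identity, in weak form, at $c=1$. This is legitimate because
the integrands are supported in a compact subset of $(\C^*)^4$, where $\sigma$ is
finite. We find that $D^\ell\cT_{f,g}[h]$ is a linear combination of the terms
\[
\cT_{D^{\ell_1}f,\,D^{\ell_2}g}[D^{\ell_3}h],\qquad \ell_1+\ell_2+\ell_3\le\ell,
\]
in which $\cT_{f,g}[D^\ell h]$ has coefficient $1$. We test each term against
$m_\ell\phi$ with $\|\phi\|_{L^2}=1$. We then apply \eqref{key} to each monomial,
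with $F^1=m_\ell\phi$.

\emph{The bounded part.} Let $F^2$ be the input with the most derivatives. The
other two inputs carry at most two each, so every input is controlled by
\eqref{sob}. Each monomial of $\cB$ has a high input, and has two high inputs if
$\phi$ is evaluated at a high frequency. Consequently
\[
\lambda_1\lambda_2\lambda_3\lambda_4\ge HL^3,\qquad
\langle\lambda_2\rangle\langle\lambda_3\rangle\langle\lambda_4\rangle
\ge\langle H\rangle\langle L\rangle\langle\lambda_1\rangle .
\]
Since $\kappa\le3$, the contribution of $\Gamma_{H,L}$ is at most a constant
times
\[
H^{1+\kappa}L^{13/2-\kappa}\langle\lambda_1\rangle^{N+1}
\big(\langle H\rangle\langle L\rangle\langle\lambda_1\rangle\big)^{12-N}
\le H^4\langle H\rangle^{25-N}\cdot L^{7/2}\langle L\rangle^{12-N}.
\]
This is summable over dyadic $H$ and $L$, because $N\ge30$. This proves
\eqref{B}.

\emph{The dissipative part.} Now $\lambda_1\lambda_2\lambda_3\lambda_4=H^2L^2$.
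Put $n=|\ell|$ for the term with $\ell_3=\ell$, and $n=|\ell|-1$ for all the
others. If $|\ell_1|,|\ell_2|\le2$, take $F^2=D^{\ell_3}h$. Otherwise take for
$F^2$ the low input that carries at least three derivatives; then
$|\ell_3|+2\le|\ell|-1$. In both cases $h$ enters \eqref{key} through at most
$[h]_{n,H}$. So the contribution of $\Gamma_{H,L}$ is at most a constant times
\[
L^{15/2-\kappa}\langle L\rangle^{24-2N}\cdot
H^\kappa m_\ell(H)\,[h]_{n,H}\,[\phi]_{0,H}.
\]
Sum in $L$ and use the Cauchy--Schwarz inequality in $H$. The result is bounded
by $\sum_{|\ell'|\le n}\|\jk^\kappa m_\ell D^{\ell'}h\|_{L^2}$. Since
$m_\ell\le m_{\ell'}$, this proves \eqref{L}. When $n=|\ell|-1$ we have
$m_\ell\le\jk^{-2}m_{\ell'}$, which proves \eqref{comm}.
\end{proof}

\section{A priori energy estimates and well-posedness}\label{sec5}

\subsection{Energy estimates}

\begin{proposition}\label{energy}
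Assume (M1)--(M3). If $m$ is admissible and $0\le g\in Z_4$, then
\begin{equation}\label{diss}
(\cL_{g,g}[h],h)_m\le C\|g\|_{Z_4}^2\|h\|_m^2
\end{equation}
whenever $\|h\|_{\jk^2m}<\infty$. If the symbol also has order $0$, with any
constant, then \eqref{diss} holds with the same $C$ whenever $\|h\|_m<\infty$.
\end{proposition}

\begin{proof}
By \eqref{L} and density we may take $h\in C_c^\infty(\C^*)$. By \eqref{comm}
with $\kappa=2$, it suffices to bound $(\cL_{g,g}[u],w^2u)$ for $u=D^\ell h$ and
$w=m_\ell$. The reversal symmetry gives
\begin{align*}
(\cL_{g,g}[u],w^2u)&=\frac12\int g_1g_2\,(u_3-u_0)(w_0^2u_0-w_3^2u_3)\,d\sigma\\
&=\frac12\int g_1g_2\big[(w_0-w_3)^2u_0u_3-(w_0u_0-w_3u_3)^2\big]\,d\sigma .
\end{align*}
We drop the last square. On $\Gamma_{H,L}$ we have
$|k_0-k_3|=|k_1-k_2|\lesssim L$, so $|w_0-w_3|\lesssim w(H)L/\langle H\rangle$.
By \eqref{key} with $F^1=F^2=u$ and $F^3=F^4=g$, the remaining integral is at
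most a constant times
\[
\|g\|_{Z_4}^2\sum_{H,L}\frac{H^2}{\langle H\rangle^2}\,
L^{15/2}\langle L\rangle^{24-2N}\,w(H)^2[u]_{0,H}^2
\lesssim\|g\|_{Z_4}^2\|wu\|_{L^2}^2 .\qedhere
\]
\end{proof}

We record the consequences for differences. Let $f,g\in B^+_{CR}(Z_0)$ and
$2\le\rho\le4$. Then
\begin{align}
\|\cQ(f)-\cQ(g)\|_{Z_\rho}&\lesssim R^2\|f-g\|_{Z_{\rho-2}},\label{loss}\\
\big(\cQ(f)-\cQ(g),\,f-g\big)_{Z_\rho}&\le C'R^2\|f-g\|_{Z_\rho}^2 .\label{oneside}
\end{align}
Indeed, by \eqref{B} the difference of the $\cB$ terms has $Z_\rho$ norm
$O(R^2\|f-g\|_{Z_4})$. The difference of the $\cL$ terms is
\[
\cL_{f,f}[f-g]+\cL_{f-g,f}[g]+\cL_{g,f-g}[g].
\]
By \eqref{L}, the last two terms also have $Z_\rho$ norm $O(R^2\|f-g\|_{Z_4})$.
To the first we apply \eqref{L} to get \eqref{loss}, and \eqref{diss} to get
\eqref{oneside}.

\subsection{Construction of solutions and proof of Theorem \ref{thm3}}
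For $K\ge1$ we use the admissible weights
\[
m^K=\jk^N\min(K,\jk).
\]
Each gives a norm equivalent to that of $Z_0$, and $m^1$ gives the $Z_0$ norm
itself.

\textbf{Step 1: the cutoff equation.}
For $0<\epsilon<1$, let $\cQ^\epsilon$ be the collision operator with symbol
\[
\cM^\epsilon=\cM\cdot\mathbf 1\big\{\min_j|k_j|\ge\epsilon\max_j|k_j|\big\}.
\]
Both $\cM^\epsilon$ and $\cM-\cM^\epsilon$ satisfy (M1)--(M3), uniformly in
$\epsilon$. By Lemma \ref{geom}(i), $\cM^\epsilon$ has order $0$ with constant
$O(\epsilon^{-2})$, and $\cM-\cM^\epsilon$ has order $3$ with constant
$O(\epsilon)$. Lemma \ref{tri} now shows that $\cQ^\epsilon:Z_0\to Z_0$ is
Lipschitz on bounded sets, and that
\begin{equation}\label{err}
\|\cQ(f)-\cQ^\epsilon(f)\|_{Z_4}\lesssim\epsilon\|f\|_{Z_0}^3 .
\end{equation}

For $f\ge0$, discard the nonnegative term $f_1f_2f_3$ in \eqref{wke2}. The other
three terms contain the factor $f_0$. The cutoff confines $\eta$ to a compact set,
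of finite $\tau$-measure. So \eqref{sob} gives
\[
\cQ^\epsilon(f)\ge-C_\epsilon|k|^{15/2}\jk^{24-2N}\|f\|_{Z_0}^2\,f
\ge-C_\epsilon\|f\|_{Z_0}^2\,f .
\]
Hence, if $A$ is large enough, $\cQ^\epsilon(f)+Af\ge0$ for all nonnegative $f$
in a given ball of $Z_0$. The Picard iterates of
\[
f(t)=e^{-At}\fin+\int_0^te^{-A(t-s)}\big(\cQ^\epsilon(f)+Af\big)(s)\,ds
\]
therefore stay nonnegative on a short time interval. They converge to a
nonnegative $C^1$ solution $f^\epsilon$ of $\partial_tf=\cQ^\epsilon(f)$ in
$Z_0$, which can be continued as long as its norm stays bounded.

By \eqref{B} and \eqref{diss},
\[
\frac d{dt}\|f^\epsilon\|_{m^K}^2\le C\|f^\epsilon\|_{Z_0}^2\|f^\epsilon\|_{m^K}^2,
\]
with $C$ independent of $\epsilon$ and $K$. Use this first with $K=1$, and then
with general $K$. We obtain $T\approx R^{-2}$ such that $f^\epsilon$ exists on
$[0,T]$ and
\begin{equation}\label{env}
\sup_{t\in[0,T]}\|f^\epsilon(t)\|_{m^K}\le2\|\fin\|_{m^K}
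\qquad\text{for all }K\ge1 .
\end{equation}

\textbf{Step 2: removal of the cutoff.}
By \eqref{oneside} and \eqref{err}, the difference $d=f^\epsilon-f^{\epsilon'}$
satisfies
\[
\frac d{dt}\|d\|_{Z_4}^2\lesssim R^2\|d\|_{Z_4}^2
+(\epsilon+\epsilon')R^3\|d\|_{Z_4},\qquad d(0)=0 .
\]
Thus $f^\epsilon$ converges in $C([0,T];Z_4)$, as $\epsilon\to0$, to some
$f\ge0$. By Fatou's lemma, $f$ also satisfies \eqref{env}. H\"older's inequality
gives
\begin{equation}\label{interp}
\|h\|_{Z_\rho}\le\|h\|_{Z_0}^{1-\rho/4}\|h\|_{Z_4}^{\rho/4},
\end{equation}
so the convergence holds in $C([0,T];Z_2)$ as well. By \eqref{loss} and
\eqref{err}, $\cQ^\epsilon(f^\epsilon)\to\cQ(f)$ in $C([0,T];Z_4)$. Hence $f$
solves \eqref{wke2}.

\textbf{Step 3: uniqueness and continuity in the weaker norms.}
Any solution in $B^+_{CR}(Z_0([0,T]))$ has $\|\partial_tf\|_{Z_2}\lesssim R^3$,
by \eqref{loss} with $g=0$. In particular it lies in $\mathrm{Lip}([0,T];Z_2)$.
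For two such solutions, \eqref{oneside} and Gronwall's inequality give
\begin{equation}\label{lip2}
\sup_{t\in[0,T]}\|f(t)-g(t)\|_{Z_\rho}\lesssim\|\fin-\gin\|_{Z_\rho},
\qquad2\le\rho\le4 .
\end{equation}
This proves uniqueness and the Lipschitz bound in $Z_2$. For $0<\rho\le4$,
combine \eqref{interp} with \eqref{lip2} in $Z_4$ to get
\[
\sup_{t\in[0,T]}\|f(t)-g(t)\|_{Z_\rho}
\lesssim R^{1-\rho/4}\|\fin-\gin\|_{Z_\rho}^{\rho/4}.
\]
This is the asserted uniform continuity.

\textbf{Step 4: continuity in $Z_0$.}
Distinguishing $\jk\le K$ from $\jk\ge K$, we see that
\[
\|h\|_{Z_0}\le K^2\|h\|_{Z_2}+K^{-1}\|h\|_{m^K},\qquad
K^{-1}\|h\|_{m^K}\le\|h\|_{Z_0}.
\]
Apply the first inequality to $h=f(t)-g(s)$, where $f$ and $g$ have data in
$B_R^+(Z_0)$. Bound the first term by Step 3, and the second by \eqref{env} for
$f$ and for $g$. Since $K^{-1}\|\gin\|_{m^K}\le K^{-1}\|\fin\|_{m^K}
+\|\fin-\gin\|_{Z_0}$, we obtain
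\[
\|f(t)-g(s)\|_{Z_0}\lesssim
K^2\big(R^3|t-s|+\|\fin-\gin\|_{Z_0}\big)+K^{-1}\|\fin\|_{m^K}.
\]
The last term tends to $0$ as $K\to\infty$, by dominated convergence. Taking
$g=f$ shows that $f\in C([0,T];Z_0)$. Taking $s=t$ shows that the solution map
into $C([0,T];Z_0)$ is continuous at $\fin$. \qed

\begin{thebibliography}{99}

\bibitem{ABITZ} T. Alazard, N. Burq, M. Ifrim, D. Tataru, and C. Zuily.
Nonlinear interpolation and the flow map for quasilinear equations.
arXiv:2410.06909 (2024).

\bibitem{AL} I. Ampatzoglou and T. L\'eger.
On the ill-posedness of kinetic wave equations.
\emph{Nonlinearity} 38 (2025), Paper No. 115004.

\bibitem{BS} J. L. Bona and R. Smith.
The initial-value problem for the Korteweg--de Vries equation.
\emph{Philos. Trans. Roy. Soc. London Ser. A} 278 (1975), 555--601.

\bibitem{DIP} Y. Deng, A. D. Ionescu, and F. Pusateri.
Local well-posedness of wave kinetic equations associated with water waves.
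arXiv:2610.28549 (2026).

\bibitem{GPV} I. M. Gamba, V. Panferov, and C. Villani.
Upper Maxwellian bounds for the spatially homogeneous Boltzmann equation.
\emph{Arch. Ration. Mech. Anal.} 194 (2009), 253--282.

\bibitem{GIT} P. Germain, A. D. Ionescu, and M.-B. Tran.
Optimal local well-posedness theory for the kinetic wave equation.
\emph{J. Funct. Anal.} 279 (2020), Paper No. 108570.

\bibitem{Grad} H. Grad.
Asymptotic theory of the Boltzmann equation, II.
In \emph{Rarefied Gas Dynamics}, Vol. I, Academic Press, 1963, 26--59.

\bibitem{Has} K. Hasselmann.
On the non-linear energy transfer in a gravity-wave spectrum. Part 1.
\emph{J. Fluid Mech.} 12 (1962), 481--500.

\bibitem{IT} M. Ifrim and D. Tataru.
Local well-posedness for quasilinear problems: a primer.
arXiv:2008.05684 (2020).

\bibitem{KT} H. Koch and N. Tzvetkov.
On the local well-posedness of the Benjamin--Ono equation in $H^s(\R)$.
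\emph{Int. Math. Res. Not.} 2003, no. 26, 1449--1464.

\bibitem{PW} Y. Pan and X. Wu.
Local-in-time existence of $L^1$ solutions to the gravity water wave kinetic
equation. arXiv:2603.10882 (2026).

\bibitem{Tao} T. Tao.
Global regularity of wave maps II. Small energy in two dimensions.
\emph{Comm. Math. Phys.} 224 (2001), 443--544.

\bibitem{Wang} J. Wang.
Local existence of strong solutions to the capillary wave kinetic equation.
arXiv:2607.04263 (2026).

\bibitem{ZLF} V. E. Zakharov, V. S. L'vov, and G. Falkovich.
\emph{Kolmogorov Spectra of Turbulence I: Wave Turbulence}. Springer, 1992.

\bibitem{Zhu} X. Zhu.
Sharp decay thresholds in weighted $L^\infty$ for wave kinetic equations with
power-law dispersion. arXiv:2607.14892 (2026).

\end{thebibliography}
\end{document}
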